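\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
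\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remarks}[proposition]{Remarks}

\begin{document}
\title[Optimal interior Gevrey regularity for the Boltzmann equation]{Optimal interior Gevrey regularity for the nonlinear inhomogeneous Boltzmann equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gevrey smoothing for the non-cutoff Boltzmann equation is known in the spatially homogeneous and the periodic setting. We determine what remains of it when the equation holds only in an open set of space-time, as for a gas in a container. Every smooth solution with positive density and an exponential velocity tail, of any size, is Gevrey regular in time, position and velocity. The three exponents differ from each other and from the periodic one, and they depend on the tail. We prove that they are optimal for Maxwellian molecules and for all soft inverse power laws. For physical Maxwellian molecules with Gaussian tails they are $3$ in $v$, $7/2$ in $x$ and $4$ in $t$, whereas the homogeneous exponent is $2$.
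\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Grazing collisions make the Boltzmann operator act like a fractional diffusion of order $2\nu\in(0,2)$ in the velocity, see \textsc{Alexandre, Desvillettes, Villani} and \textsc{Wennberg} \cite{ADVW}. The simplest model of the inhomogeneous equation is therefore
\[
\partial_tu+v\cdot\nabla_xu+(-\Delta_v)^\nu u=0 .
\]
On the torus or in the whole space its solutions are given by
\[
\hat u(t,\xi,\eta)=\exp\Big(-\int_0^t|\eta+t'\xi|^{2\nu}\dd t'\Big)\,\hat u_0(\xi,\eta+t\xi),
\]
so they lie in the Gevrey class $G^{1/(2\nu)}$ for $t>0$. The Gevrey smoothing conjecture predicts the same for the Boltzmann equation. \textsc{Barbaroux, Hundertmark, Ried} and \textsc{Vugalter} \cite{BHRV} proved it for a homogeneous gas of Maxwellian molecules, and versions for a periodic gas have followed \cite{CLX23,HJL}.

These results use the equation at every point of space, with a density that is bounded below. They do not apply to a gas in a container, to a flow past an obstacle, or to a cloud of finite mass. For these one needs a local statement.

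\begin{question*}[Interior Gevrey regularity]
Is a solution of the non-cutoff Boltzmann equation in an open set of space-time Gevrey regular there? If so, what is the best exponent?
\end{question*}

A heuristic count shows that the exponent should change. Let the collision rate at relative speed $V$ be $V^\gamma$, and let the fraction of particles of speed $V$ be $e^{-V^p}$. Such particles arrive from the boundary within a time $1/V$. If they carry a spatial frequency $\xi$ parallel to their velocity, they acquire the velocity frequency $|\xi|/V$ on the way, and arrive with amplitude
\[
\exp\big(-V^p-V^{\gamma-1}(|\xi|/V)^{2\nu}\big).
\]
The largest amplitude is $\exp(-|\xi|^{2\nu p/(p+1+2\nu-\gamma)})$, up to constants in the exponent. We show that this count is exact for the nonlinear equation with Maxwellian and soft forces.

\begin{theorem*}
Consider in three dimensions a repulsive force $r^{-q}$ with $2<q\le5$. Every smooth solution with positive density and Gaussian tails in an open set of space-time is Gevrey regular there, with the exponents
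\[
\frac{q+1}2\ \text{ in }v,\qquad \frac{q+2}2\ \text{ in }x,\qquad \frac{q+3}2\ \text{ in }t .
\]
None of the three can be lowered, even for solutions arbitrarily close to a Maxwellian.
\end{theorem*}

\begin{enumerate}
\item The precise statements are Theorems \ref{thm:upper} and \ref{thm:lower}. They cover all dimensions $d\ge2$, general kernels and general tails.
\item The solution may be arbitrarily far from equilibrium, and nothing is assumed about initial or boundary values.
\item For hard forces, $q>5$, we also prove interior Gevrey regularity and the failure of the periodic exponent. In this range our upper and lower bounds for the exponent do not meet.
\end{enumerate}

\subsection{The non-cutoff Boltzmann equation in a domain}
Let $d\ge2$ and let $\Omega\subset\R\times\R^d$ be open. We study
\begin{equation}\label{eq:B}
\T f:=\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad (t,x)\in\Omega,\ v\in\R^d,
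\end{equation}
where
\[
Q(g,u)=\int_{\R^d}\int_{\mathbb S^{d-1}}|v-v_*|^\gamma b(\cos\theta)\big(g(v_*')u(v')-g(v_*)u(v)\big)\dd\sigma\dd v_* .
\]
Here $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. After the usual symmetrisation, $b$ vanishes for $\theta>\pi/2$. We assume
\begin{equation}\label{eq:kernel}
\gamma>-d,\qquad 0<\nu<1,\qquad \sin^{d-2}\theta\,b(\cos\theta)\asymp\theta^{-1-2\nu}\quad\text{on }(0,\tfrac\pi2],
\end{equation}
where $\asymp$ denotes a two-sided bound. No smoothness of $b$ is required. The force $r^{-q}$ in three dimensions gives $\nu=1/(q-1)$ and $\gamma=1-4\nu$. Maxwellian molecules correspond to $q=5$.

Angular integrals are limits of integrals over $\theta\ge\varepsilon$. For smooth decaying functions the limit exists, because the mean of a $C^2$ function of $\sigma$ at fixed $\theta$ differs from its value at $\theta=0$ by $O(\theta^2)$. We write $\jb v=(1+|v|^2)^{1/2}$ and
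\[
L_Fh=Q(F,h)+Q(h,F).
\]

\begin{definition}[Regular solutions]\label{def:sol}
Let $0<p\le2$. A solution $0\le f\in C^\infty(\Omega\times\R^d)$ of \eqref{eq:B} is \emph{regular of tail order $p$} if $\int f\dd v>0$ in $\Omega$ and if, for every compact $\Omega'\subset\Omega$,
\begin{enumerate}[label=(\roman*)]
\item each derivative of $f$ is bounded on $\Omega'\times\R^d$;
\item $e^{\lambda\jb v^p}f$ is bounded on $\Omega'\times\R^d$ for some $\lambda>0$.
\end{enumerate}
\end{definition}

Throughout the paper we assume \eqref{eq:kernel} and
\begin{equation}\label{eq:gp}
\gamma<(1-\nu)p .
\end{equation}
This is automatic for $\gamma\le0$. For Gaussian tails, $p=2$, it holds for every inverse power law.

\subsection{Higher regularity in the interior}
Smoothness of solutions is well understood. \textsc{Alexandre, Morimoto, Ukai, Xu} and \textsc{Yang} \cite{AMUXY10,AMUXY11} derived it, locally in $(t,x)$, from finitely many weighted derivatives and positivity of the density. \textsc{Imbert} and \textsc{Silvestre} \cite{IS} bounded all derivatives of periodic solutions in terms of the hydrodynamic quantities when $0\le\gamma+2\nu\le2$. In the whole space, vacuum is filled at once, see \textsc{Henderson, Snelson} and \textsc{Tarfulea} \cite{HST}.

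Recall that a function is Gevrey regular with exponent $s$ if its derivatives of order $n$ are bounded by $C^{n+1}(n!)^s$. For homogeneous Maxwellian molecules, \cite{BHRV} gives $s=1/(2\nu)$ for all weak solutions, with extra moments if $\nu$ is close to one. For the inhomogeneous equation near a Maxwellian, \textsc{Chen, Hu, Li} and \textsc{Zhan} \cite{CHLZ} and \textsc{Duan, Li} and \textsc{Liu} \cite{DLL} obtained $1+1/(2\nu)$. \textsc{Chen, Li} and \textsc{Xu} \cite{CLX23} lowered this to $\max\{1,1/(2\nu)\}$ on the torus for $\gamma\ge0$, and \textsc{Li, Liu} and \textsc{Wang} \cite{LLW} estimated the radius. For soft potentials and large periodic data with Gaussian tails, \textsc{He, Ji} and \textsc{Li} \cite{HJL} proved the exponent $\max\{1,(2-\gamma)/(4\nu)\}$.

Local Gevrey regularity is classical for H\"ormander operators \cite{DZ}, and has been proved for kinetic models with a fractional Laplacian \cite{CLX11}. We know of no such result for the Boltzmann equation. To state ours, put $\gamma_-=\max\{-\gamma,0\}$ and
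\[
\overline s=\frac{p+1+\gamma_-}{2\nu p},\qquad \underline s=\frac{p+1-\gamma}{2\nu p}.
\]

\begin{theorem}[Interior Gevrey regularity]\label{thm:upper}
Let $f$ be a regular solution of tail order $p$ in $\Omega$, and let $s\ge\overline s$, $s>1$. For every compact $\Omega'\subset\Omega$ there are $C,\lambda>0$ such that, on $\Omega'\times\R^d$ and for all $j,\alpha,\beta$,
\begin{equation}\label{eq:main}
|\partial_t^j\partial_x^\alpha\partial_v^\beta f|\le C^{1+j+|\alpha|+|\beta|}\,(j!)^{s+\frac2p}\,(|\alpha|!)^{s+\frac1p}\,(|\beta|!)^{s}\,e^{-\lambda\jb v^p}.
\end{equation}
\end{theorem}

Write $\partial_{(0)}=\partial_{v_1}$, $\partial_{(1)}=\partial_{x_1}$ and $\partial_{(2)}=\partial_t$.

\begin{theorem}[Optimality]\label{thm:lower}
Let $1\le p\le2$ and $\underline s>1$. There is a regular solution $f$ of tail order $p$ in $\Omega=(0,1)\times\{|x|<1\}$ such that the bound
\begin{equation}\label{eq:better}
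\sup_{B\times\R^d}|\partial_{(i)}^nf|\le A^{n+1}(n!)^{s'}\qquad\text{for all }n\ge0
\end{equation}
is false for every ball $B\subset\Omega$, every $i\in\{0,1,2\}$, every $s'<\underline s+i/p$ and every $A$. It can be chosen arbitrarily close in $L^\infty$ to a Maxwellian.
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\roman*)]
\item For $\gamma\le0$ one has $\overline s=\underline s$, and Theorem \ref{thm:upper} includes the endpoint whenever it exceeds one. For the force $r^{-q}$ and $p=2$ one has $\underline s=(q+1)/2$. This gives the theorem stated at the beginning.
\item For $q>5$ and $p=2$, the best exponent in $v$ lies between $(q+1)/2$ and $3(q-1)/4$. The periodic exponent is $(q-1)/2$. Thus the periodic exponent fails in the interior for every inverse power law, and so does analyticity.
\item Theorem \ref{thm:upper} applies to stationary solutions, and to the interior of a container with any boundary condition. The hydrodynamic fields inherit the bounds in $t$ and $x$.
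\item As in \cite{BHRV,CLX23,HJL}, the Gevrey bounds are global in $v$. Theorem \ref{thm:lower} does not decide whether better bounds hold on bounded sets of velocities.
\end{enumerate}
\end{remarks}

The proofs rest on the following steps.
\begin{enumerate}[label=(\arabic*)]
\item We bound $Q$ from above and below in one and the same weighted norm, with no loss of weight (Section \ref{sec:coll}).
\item We measure $n$-th derivatives by the $n$-th tensor power of a quadratic form with a mixed term in $\nabla_x$ and $\nabla_v$. Its time scale is $\tau\sim n^{-1/p}$, the crossing time of the fastest relevant particles. The tensor power produces damping at the rate $n/\tau$, and this is exactly the cost of localising in $(t,x)$ (Section \ref{sec:upper}).
\item For Theorem \ref{thm:lower} we send fast oscillating beams through a Maxwellian. The difficulty is to bound an exponentially small signal from below. We let the density of the Maxwellian be complex. The signal is then a bounded holomorphic function in a half plane, and harmonic measure transfers a lower bound from the nearly collisionless regime (Section \ref{sec:lower}).
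\end{enumerate}
Mixed terms are the basic tool of hypocoercivity \cite{Her,Vil}. High powers of combinations of $\nabla_x$ and $\nabla_v$ were used on the torus in \cite{CLX23}. The induction over nested domains goes back to \textsc{Morrey} and \textsc{Nirenberg} \cite{MN}.

\section{Weighted bounds on the collision operator}\label{sec:coll}

Sharp anisotropic bounds on $Q$ are due to \cite{AMUXY12,GS,He}, and versions with Gaussian weights are in \cite{HJL}. We need them for all $\gamma>-d$ and $p\le2$, so we give a direct proof.

In this section functions are real and depend only on $v$, and $\|\cdot\|$ is the $L^2$ norm. We call $H$ \emph{admissible} if it is Lipschitz and $H,\nabla H$ decay faster than any power.

\subsection{Coercivity with a frozen collision partner}
Write $a=v_*$, $z=v-a$, $z^\pm=\frac12(z\pm|z|\sigma)$, $\cc=\cos\frac\theta2$, $\sn=\sin\frac\theta2$ and $H'=H(v')$. Then
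\[
v'=a+z^+=v-z^-,\qquad z^+\perp z^-,\qquad |z^+|=\cc|z|,\qquad|z^-|=\sn|z| .
\]
Let $\sigma=\cos\theta\,z/|z|+\sin\theta\,\omega$, and let $\E$ be the mean over unit vectors $\omega\perp z$. Then $\int b\,\Psi\dd\sigma=\int\E\Psi\dd m(\theta)$ with $\mathrm dm\asymp\theta^{-1-2\nu}\mathrm d\theta$. Hence
\begin{equation}\label{eq:ang}
\int\min\{1,\theta^2A^2\}\dd m\le CA^{2\nu}\qquad(A>0),
\end{equation}
and the reverse inequality holds for $A\ge1$. Rotation invariance and scaling give, for fixed $\theta$,
\begin{equation}\label{eq:cv}
\int\E\Psi(z^+)\dd z=\cc^{-d}\int\Psi\dd z,\qquad\int\E\Psi(z^-)\dd z=\sn^{-d}\int\Psi\dd z .
\end{equation}
For fixed $a$ we define
\begin{gather*}
\cB_a(U,H)=\iint|z|^\gamma b\,U(H'-H)\dd\sigma\dd v,\qquad \cE_a(H)=\iint|z|^\gamma b\,(H'-H)^2\dd\sigma\dd v,\\
|H|_a^2=\int|z|^\gamma\jb v^{\nu p}H^2\dd v,\qquad [H]_a^2=\cE_a(H)+|H|_a^2 .
\end{gather*}

\begin{lemma}[Sector bound]\label{lem:sector}
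For admissible $U$ and $H$,
\[
\cB_a(H,H)\le-\tfrac12\cE_a(H)+C|H|_a^2,\qquad|\cB_a(U,H)|\le C[U]_a[H]_a .
\]
\end{lemma}

\begin{proof}
Regard $U,H$ as functions of $z$ in $L^2(|z|^\gamma\mathrm dz)$, whose norm is at most $|\cdot|_a$. By \eqref{eq:cv},
\begin{equation}\label{eq:canc}
2\cB_a(H,H)=-\cE_a(H)+\int(\cc^{-d-\gamma}-1)\dd m\int|z|^\gamma H^2\dd z .
\end{equation}
This is the cancellation lemma of \cite{ADVW}, and it proves the first claim.

The operator $K_\theta H=\cc^{(d+\gamma)/2}\,\E H(z^+)$ is the product of a unitary dilation and a spherical mean. The Mellin transform in $|z|$ and spherical harmonics diagonalise all $K_\theta$ at once. The eigenvalues are $\cc^{i\xi}e_l(\theta)$, with $\xi\in\R$ and $e_l(\theta)\in[-1,1]$. Since $\cc^{-(d+\gamma)/2}-1=O(\theta^2)$, the form $-\cB_a$ differs by a bounded form from that of the multiplier
\[
\Lambda(l,\xi)=\int\big(1-\cc^{i\xi}e_l(\theta)\big)\dd m .
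\]
As $|\log\cc|\asymp\theta^2$, we have $|\operatorname{Im}\Lambda|\le C|\xi|^\nu$ by \eqref{eq:ang}. The real part of the integrand is nonnegative. It is at least $1-\cos1$ on the set where $1\le|\xi\log\cc|\le2$, whose $m$-measure is comparable to $|\xi|^\nu$ for large $|\xi|$. Thus $|\Lambda|\le C(1+\operatorname{Re}\Lambda)$. The same majorant serves for the integrals over $\theta\ge\varepsilon$, so the limit defining $\cB_a$ exists. By \eqref{eq:canc}, the quadratic form of $1+\operatorname{Re}\Lambda$ is at most $C[H]_a^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Next we compare different partners $a$. Let $\cE_a^0$ be $\cE_a$ with $\gamma$ replaced by $0$. Put $\tilde H=\jb v^{\gamma/2}H$ and
\[
\|H\|_D^2=\cE_0^0(\tilde H)+\|\tilde H\|_{H^\nu}^2+\|\jb v^{p/2}H\|^2,\qquad
\|H\|_\Lip=\big\|\jb v^{-d-1}(|H|+|\nabla H|)\big\|_{L^\infty}.
\]
The completion $D$ of $C_c^\infty$ is a Hilbert space that contains the admissible functions, and $D\subset L^2\subset D'$. Let $\ell=\max\{0,\gamma+\nu p\}$. By \eqref{eq:gp}, $\ell<p$.

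\begin{lemma}[Change of partner]\label{lem:partner}
There is $k_0=k_0(d,\gamma)\ge|\gamma|$ such that the following holds for admissible $H$.
\begin{enumerate}[label=(\roman*)]
\item $\int\jb a^{-k_0}[H]_a^2\dd a\le C\|H\|_D^2$ and $\int\jb a^{-k_0}|H|_a^2\dd a\le C\|\jb v^{\ell/2}H\|^2$.
\item $[H]_a^2\le C\jb a^{k_0}(\|H\|_D^2+\|H\|_\Lip^2)$.
\item If $B\subset\{|a|\le1/\varrho\}$ is a ball of radius $\varrho$, then
\[
\cE_0^0(\tilde H)+\|\tilde H\|_{H^\nu}^2\le C_\varrho\Big(\int_B\cE_a(H)\dd a+\|\tilde H\|^2\Big).
\]
\item If $|\phi|+\jb v|\nabla\phi|\le1$, multiplication by $\phi$ has norm at most $C$ on $D$ and on $D'$. Translations are bounded on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cE_a^\flat$ be $\cE_a$ with $|z|^\gamma$ replaced by $\jb v^\gamma$. The ratio $\jb v/\jb{v'}$ and its inverse are at most $C\jb a^2$, and the ratio differs from $1$ by at most $C\theta\jb a$. Therefore
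\[
\big|\jb v^{\gamma/2}(H'-H)-(\tilde H'-\tilde H)\big|\le C\theta\jb a^{3+|\gamma|}|\tilde H'| .
\]
By \eqref{eq:cv},
\begin{equation}\label{eq:flat}
\big|\cE_a^\flat(H)^{1/2}-\cE_a^0(\tilde H)^{1/2}\big|\le C\jb a^{3+|\gamma|}\|\tilde H\| .
\end{equation}

\emph{Step 2.} Bobylev's identity and Plancherel's theorem give, as in \cite{ADVW},
\[
\cE_a^0(U)=\iint b\,\big|\hat U(\xi)-e^{-ia\cdot\xi^-}\hat U(\xi^+)\big|^2\dd\sigma\dd\xi .
\]
Here the Fourier transform is unitary and the angle is measured from $\xi$. Put
\[
J_y=\iint b\,|1-e^{iy\cdot\xi^-}|^2|\hat U(\xi^+)|^2\dd\sigma\dd\xi .
\]
The square roots of $\cE_a^0(U)$, $\cE_{a'}^0(U)$ and $J_{a-a'}$ satisfy the three triangle inequalities. Since $|\xi^-|=|\xi^+|\tan\frac\theta2$, \eqref{eq:ang} and \eqref{eq:cv} give $J_y\le C|y|^{2\nu}\|U\|_{H^\nu}^2$. The integral of $|1-e^{i(a-a')\cdot\xi^-}|^2$ over $a,a'\in B$ is at least $c_\varrho\min\{1,|\xi^-|^2\}$. So the integral of $J_{a-a'}$ is at least $c_\varrho\int_{|\xi|\ge1}|\xi|^{2\nu}|\hat U|^2$. We obtain
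\begin{align}
\cE_a^0(U)&\le2\cE_0^0(U)+C\jb a^2\|U\|_{H^\nu}^2,\label{eq:up0}\\
\cE_0^0(U)+\|U\|_{H^\nu}^2&\le C_\varrho\Big(\int_B\cE_a^0(U)\dd a+\|U\|^2\Big).\label{eq:low0}
\end{align}

\emph{Step 3.} Let $\gamma'\in\{\gamma,0\}$ and $\delta\le1$. We substitute $y=z^-$ by \eqref{eq:cv}, and use that $\int_{\sn\ge|y|/\delta}\sn^{-d-\gamma'}\mathrm dm\le C(\delta/|y|)^{d+\gamma'+2\nu}$. This gives
\begin{multline}\label{eq:near}
\int\jb v^\gamma\int_{|z|\le\delta}\int|z|^{\gamma'}b\,(H'-H)^2\dd\sigma\dd z\dd v\\
\le C\delta^{d+\gamma'+2\nu}\int\jb v^\gamma\int_{|y|\le1}\frac{(H(v-y)-H(v))^2}{|y|^{d+2\nu}}\dd y\dd v
\le C\delta^{d+\gamma'+2\nu}\|\tilde H\|_{H^\nu}^2 .
\end{multline}

\emph{Conclusion.} For $|z|\ge1$ we have $|z|^\gamma\le C\jb a^{|\gamma|}\jb v^\gamma$. By \eqref{eq:flat} and \eqref{eq:up0}, this region contributes to $[H]_a^2$ at most $C\|H\|_D^2$ times a fixed power of $\jb a$. In the region $|z|\le1$, the Lipschitz bound gives (ii). The bound \eqref{eq:near} with $\gamma'=\gamma$, together with $\int\jb a^{-k_0}|v-a|^\gamma\mathrm da\le C\jb v^\gamma$, gives (i).

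For (iii), apply \eqref{eq:low0} to $\tilde H$ and pass to $\cE_a^\flat(H)$ by \eqref{eq:flat}. The region $|z|\le\delta$ is absorbed on the left for small $\delta$, by \eqref{eq:near} with $\gamma'=0$. In the remaining region $\jb v^\gamma\le C_{\varrho,\delta}|z|^\gamma$.

In (iv) we have $|\phi(z^+)-\phi(z)|\le C\theta$, which gives the first claim. The second follows from the first and \eqref{eq:up0}.
\end{proof}

\subsection{The error from commuting with exponential weights}
Fix $k=k_0+d+3$ and let
\[
w(v)=\jb v^kE(v),\qquad E(v)=e^{\lambda\jb v^p}.
\]
All constants below are uniform for $\lambda$ in bounded subsets of $[0,\infty)$. Since $|\partial^\beta w|\le C_\beta\jb v^{|\beta|}w$, the Sobolev inequality on unit balls gives
\begin{equation}\label{eq:sob}
\|wg\|_\Lip\le C\sum_{|\beta|\le d+1}\|w\,\partial^\beta g\| .
\end{equation}
For admissible $G=wg$, $U=wu$ and $H$, set
\[
\cQ(g,u,H)=\iiint|z|^\gamma b\,g(a)\,U(v)\Big(\frac{w'}wH'-H\Big)\dd\sigma\dd v\dd a .
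\]
For smooth $g$ and $u$ this equals $\langle wQ(g,u),H\rangle$.

\begin{lemma}\label{lem:comm}
One has
\[
\Big|\cQ(g,u,H)-\int g(a)\cB_a(U,H)\dd a\Big|\le C\int\jb a^{2-k}\big(|G(a)|\,|U|_a+|U(a)|\,|G|_a\big)[H]_a\dd a .
\]
\end{lemma}

\begin{proof}
We have $|v'|^2=\cc^2|v|^2+\sn^2|a|^2+2\cc\sn|z|\,\omega\cdot a$, and $|z||\omega\cdot a|\le|z\wedge a|\le|v||a|$. With $\zeta=\sn\jb a/\jb v$ this reads
\[
\jb{v'}^2/\jb v^2=1+y_0+y_1,\qquad y_0=\zeta^2-\sn^2,\qquad|y_1|\le2\cc\zeta,\qquad\E y_1=0 .
\]
In particular $|\cc-\zeta|\le\jb{v'}/\jb v\le\cc+\zeta$. Conservation of energy and $p\le2$ give $E(v')\le E(v)E(a)$. Split $w'/w=R+S$, where $R$ is the restriction to $\{\zeta\le1\}$ and $S$ the restriction to $\{\zeta>1\}$. The difference to be estimated is the integral of $|z|^\gamma b\,g(a)U$ against
\[
(R-1)(H'-H)+(R-1)H+SH' .
\]

Let $\Theta=\jb a\jb v^{p/2}$. If $\sn\Theta\le\frac14$, then $\zeta\le\frac14$ and $R=e^{\phi(y_0+y_1)}$ with
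\[
\phi(y)=\tfrac k2\log(1+y)+\lambda\jb v^p\big((1+y)^{p/2}-1\big).
\]
On the relevant interval $|\phi'|+|\phi''|\le C\jb v^p$. Moreover $\jb v^p|y_1|\le2\sn\Theta$ and $\jb v^p(|y_0|+y_1^2)\le C\sn^2\Theta^2$. Hence $R=1+\phi'(0)y_1+O(\theta^2\Theta^2)$. If $\sn\Theta>\frac14$, we use $0\le R\le2^kE(a)$. In both cases
\[
|R-1|\le CE(a)\min\{1,\theta\Theta\},\qquad|\E(R-1)|\le CE(a)\min\{1,\theta^2\Theta^2\}.
\]
By \eqref{eq:ang} and the Cauchy--Schwarz inequality, the two terms with $R-1$ contribute at most $C\int|g(a)|E(a)\jb a^2|U|_a[H]_a\dd a$.

If $\zeta>1$, then $\jb{v'}\le2\sn\jb a$, so that $|g(a)US|\le(2\sn)^k|G(a)|\jb v^{-k}|U(v)|$. For fixed $v$ and $\theta$, the Cauchy--Schwarz inequality and \eqref{eq:cv} give
\[
\int|z|^\gamma|G(v-z)|\,\E|H(v-z^-)|\dd z\le\sn^{-(d+\gamma)/2}|G|_v|H|_v .
\]
Since $\int\sn^{k-(d+\gamma)/2}\mathrm dm<\infty$, renaming $v$ as $a$ completes the proof.
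\end{proof}

\begin{proposition}[Upper bound and coercivity]\label{prop:Q}
For admissible $G=wg$, $U=wu$ and $H=wh$,
\begin{equation}\label{eq:tri}
|\cQ(g,u,H)|+|\cQ(u,g,H)|\le C\big(\|G\|_\Lip\|U\|_D+\|G\|_D\|U\|\big)\|H\|_D .
\end{equation}
Let $F\ge0$, and let $F\ge\varrho$ on a ball of radius $\varrho$ in $\{|v|\le1/\varrho\}$. Let $wF$ and $wF_1$ be admissible, with $D$ and $\Lip$ norms at most $1/\varrho$. Then for $0<\delta\le\delta_0(\varrho)$,
\begin{equation}\label{eq:coer}
\cQ(F,h,H)+\cQ(h,F_1,H)\le-\tfrac\delta2\|H\|_D^2+\delta\|\jb v^{p/2}H\|^2+C_{\varrho,\delta}\|H\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:sector} and \ref{lem:comm}, the left side of \eqref{eq:tri} is at most
\[
C\int\jb a^{2-k}|G(a)|\,[U]_a[H]_a\dd a+C\int\jb a^{2-k}|U(a)|\,[G]_a[H]_a\dd a .
\]
Lemma \ref{lem:partner}(i) bounds the first integral by $C\|G\|_\Lip\|U\|_D\|H\|_D$. Parts (i) and (ii) bound the second by $C(\|G\|_D+\|G\|_\Lip)\|U\|\|H\|_D$.

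By the same two lemmas, the left side of \eqref{eq:coer} is at most $-\frac12\int F(a)\cE_a(H)\dd a$ plus the terms
\[
C\int\jb a^{2-k}\big(|G(a)|\,|H|_a+|H(a)|\,[G]_a\big)[H]_a\dd a,\qquad G\in\{wF,wF_1\}.
\]
As before, these are bounded by $C\|\jb v^{\ell/2}H\|\|H\|_D$. With Lemma \ref{lem:partner}(iii), the total is at most
\[
-\delta\big(\|H\|_D^2-\|\jb v^{p/2}H\|^2\big)+C\|\jb v^{\ell/2}H\|\|H\|_D
\]
for small $\delta$. Since $\ell<p$, we have $\|\jb v^{\ell/2}H\|\le\varepsilon\|H\|_D+C_\varepsilon\|H\|$ for every $\varepsilon>0$. This gives \eqref{eq:coer}.
\end{proof}

\section{Interior Gevrey regularity}\label{sec:upper}

It suffices to prove \eqref{eq:main} near one point of $\Omega$, which we take as the origin. For $0\le r\le1$ let
\[
\Omega_r=\{|(t,x)|<(2-r)r_0\},\qquad w_r=\jb v^ke^{(2-r)\lambda_0\jb v^p}.
\]
We choose $r_0$ so that $\overline{\Omega_0}\subset\Omega$, and $\lambda_0>0$ so that $e^{4\lambda_0\jb v^p}f$ is bounded on $\Omega_0\times\R^d$. The Kolmogorov--Landau inequality on products of $\Omega_0$ with unit balls shows that every derivative of $f$ is $O(e^{-3\lambda_0\jb v^p})$ there. By compactness, \eqref{eq:coer} applies to $F=F_1=f(t,x,\cdot)$ and $w=w_r$, uniformly in $(t,x)\in\Omega_0$ and in $r$.

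Constants in this section never depend on $r$ or on the order of differentiation.

\subsection{Derivatives adapted to a time scale}
Fix $\epsilon\in(0,1]$ with $1+3\epsilon/p\le s$. For $0<\tau\le1$ let $\nabla_\tau=(A_0,\dots,A_{2d})$, where
\[
A_0=\tau^2\partial_t,\qquad A_i=\partial_{v_i}+\epsilon\tau\partial_{x_i},\qquad A_{d+i}=\tau\partial_{x_i}\qquad(1\le i\le d).
\]
We write $\nabla_\tau^nf$ for the tensor with entries $A_{i_1}\cdots A_{i_n}f$. The norm of a tensor is the $\ell^2$ norm of the norms of its entries. Since $Q$ commutes with translations, each $A_i$ obeys the Leibniz rule for $Q$. Thus
\[
\mathcal R_\tau^n:=\nabla_\tau^nQ(f,f)-L_f\nabla_\tau^nf
\]
consists of the terms in which both arguments of $Q$ are differentiated.

The time scale will depend on $n$. The next lemma shows that shortening it costs little when $\epsilon$ is small.

\begin{lemma}[Change of time scale]\label{lem:scale}
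For any Hilbert norm on the entries,
\[
\|\nabla_{\tau'}^nf\|\le\max\big\{(\tau/\tau')^\epsilon,(\tau'/\tau)^3\big\}^n\,\|\nabla_\tau^nf\| .
\]
The same holds for $\mathcal R_\tau^n$.
\end{lemma}

\begin{proof}
Let $y=\tau'/\tau$. Then $\nabla_{\tau'}=\mathsf M\nabla_\tau$, where $\mathsf M$ has the diagonal entries $y^2,1,y$ and one off-diagonal block $\epsilon(y-1)I$. Its norm is at most $\max\{1,y^2\}+\epsilon|y-1|\le\max\{y^{-\epsilon},y^3\}$. Both tensors transform by $\mathsf M^{\otimes n}$.
\end{proof}

Let $\kappa\in(0,1]$ be a small constant, to be chosen later. For $n\ge1$ and $0<r\le1$ put
\begin{equation}\label{eq:tau}
V=(n/r)^{1/p},\qquad\tau=\tau(n,r)=\frac{\kappa r}V,\qquad\text{so that}\quad\frac n\tau=\frac{V^{p+1}}\kappa .
\end{equation}
With this $\tau$ we define
\begin{align*}
X_n(r)^2&=\|w_r\nabla_\tau^nf\|_{L^2(\Omega_r;D)}^2+\frac n\tau\|w_r\nabla_\tau^nf\|_{L^2(\Omega_r\times\R^d)}^2,\\
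R_n(r)&=\|w_r\mathcal R_\tau^n\|_{L^2(\Omega_r;D')},\\
P_n(r)^2&=\sup_{\Omega_r}\sum_{|\beta|\le d+1}\|w_r\partial_v^\beta\nabla_\tau^nf\|_D^2 .
\end{align*}
Since $2s\ge1+1/p$, we have
\begin{equation}\label{eq:finite}
\tau^{-1}\le\kappa^{-1}(n/r)^{2s},\qquad\text{and hence}\quad\sup_{0<r\le1}r^sX_n(r)<\infty\quad\text{for each }n .
\end{equation}

\subsection{The local energy estimate}
The following bound gains one derivative. It loses a little of the domain and a little of the weight in a term of top order, but that term has a small coefficient.

\begin{proposition}\label{prop:energy}
Let $n\ge3$ and $r'=(1-1/n)r$. Then
\[
X_n(r)\le C_0\sqrt\kappa\,X_n(r')+C_\kappa(n/r)^s\big(X_{n-1}(r')+R_{n-1}(r')\big)+C_\kappa R_n(r'),
\]
where $C_0$ does not depend on $\kappa$.
\end{proposition}

\begin{proof}
Let $V$ and $\tau$ be as in \eqref{eq:tau}, and let $w=w_r$. Constants without an index are independent of $\kappa$. The ratios of $\tau$ to $\tau(n,r')$ and to $\tau(n-1,r')$ are $1+O(1/n)$. By Lemma \ref{lem:scale} we may therefore compute $X_n(r')$, $R_n(r')$, $X_{n-1}(r')$ and $R_{n-1}(r')$ with this one $\tau$, at the cost of a constant. Call the results $X$, $R$, $X_-$ and $R_-$.

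Since $w/w_{r'}=\exp(-\lambda_0\jb v^p/V^p)$, Lemma \ref{lem:partner}(iv) gives, for fixed $j\ge0$,
\begin{equation}\label{eq:V}
\|\jb v^jwg\|\le CV^j\|w_{r'}g\|\qquad\text{in each of }L^2,\ D,\ D' .
\end{equation}
Choose $\chi\in C_c^\infty(\Omega_{r'})$ with $0\le\chi\le1$, $\chi=1$ on $\Omega_r$ and $|\nabla_{t,x}\chi|\le Cn/r=CV^p$. Let $(\cdot,\cdot)_\chi$ and $\|\cdot\|_\chi$ refer to $L^2(\chi^2w^2\,\mathrm dt\,\mathrm dx\,\mathrm dv)$. Put $h=\nabla_\tau^{n-1}f$ and $u=\nabla_\tau h$.

\emph{Space derivatives.} We pair the equation
\[
\T u-L_fu=[\T,\nabla_\tau^n]f+\mathcal R_\tau^n
\]
with $u$. One has $[\T,A_i]=-\partial_{x_i}$ for $1\le i\le d$, and the other commutators vanish. Each of the $n$ slots of the tensor gives the same contribution, so
\[
\big([\T,\nabla_\tau^n]f,u\big)_\chi=-n\big(\nabla_xh,\nabla_vh+\epsilon\tau\nabla_xh\big)_\chi
\le\frac n\tau\Big(-\frac\epsilon2\|\tau\nabla_xh\|_\chi^2+\frac1{2\epsilon}\|\nabla_vh\|_\chi^2\Big).
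\]
Next, $|\T\chi|\le CV^p\jb v$. Integration by parts, \eqref{eq:V} and \eqref{eq:tau} give
\[
|(\T u,u)_\chi|+\|\jb v^{p/2}u\|_\chi^2\le CV^{p+1}\|w_{r'}u\|^2_{L^2(\Omega_{r'}\times\R^d)}\le C\kappa X^2 .
\]
With \eqref{eq:coer} we conclude that
\begin{equation}\label{eq:ex}
\|\chi wu\|_{L^2D}^2+\frac n\tau\|\tau\nabla_xh\|_\chi^2\le C\Big(\kappa X^2+RX+\frac n\tau\|\nabla_vh\|_\chi^2\Big).
\end{equation}

\emph{Velocity derivatives.} Fix $(t,x)$. We have $\partial_{v_i}=A_i-\epsilon A_{d+i}$ and $\|H\|_{H^\nu}\le C\|\jb v^{\gamma_-/2}H\|_D$. Also $|\nabla w|\le C\jb v^{p/2}w$. Hence \eqref{eq:V} gives
\begin{align*}
\|w\nabla_vh\|_{H^\nu}&\le CV^{\gamma_-/2}\|w_{r'}u\|_D,\\
\|w\nabla_vh\|_{H^{\nu-1}}&\le\|wh\|_{H^\nu}+\|h\nabla w\|\le CV^{\gamma_-/2}\|w_{r'}h\|_D .
\end{align*}
We interpolate, integrate in $(t,x)$ and apply Young's inequality:
\begin{equation}\label{eq:ev}
\frac n\tau\|\nabla_vh\|_\chi^2\le\frac C\kappa V^{p+1+\gamma_-}X^{2-2\nu}X_-^{2\nu}\le\kappa X^2+C_\kappa(n/r)^{2\overline s}X_-^2 .
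\end{equation}
This is the step that determines $\overline s$.

\emph{Time derivative.} We pair the equation
\[
\partial_th=-v\cdot\nabla_xh+[\T,\nabla_\tau^{n-1}]f+L_fh+\mathcal R_\tau^{n-1}
\]
with $n\tau^3\partial_th$. Both $\tau^2\partial_th$ and $\tau\nabla_xh$ are parts of $u$. The first term therefore contributes at most $C\tau VX^2\le C\kappa X^2$. The second is bounded pointwise by $(n/\tau)|h|$ and contributes at most $Cn\tau X_-X$. By \eqref{eq:tri}, the last two contribute at most $Cn\tau(X_-+R_-)X$. Since $n\tau\le(n/r)^s$,
\begin{equation}\label{eq:et}
\frac n\tau\|\tau^2\partial_th\|_\chi^2\le C\kappa X^2+C(n/r)^s(X_-+R_-)X .
\end{equation}

The left sides of \eqref{eq:ex}, \eqref{eq:ev} and \eqref{eq:et} together dominate a fixed multiple of $X_n(r)^2$. Young's inequality completes the proof.
\end{proof}

\subsection{The induction over the order of differentiation}
We now fix $\kappa$ so that $4^sC_0\sqrt\kappa\le\frac12$. From here on constants may depend on $\kappa$. Let $m_1=2d+2$.

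\begin{lemma}\label{lem:nonlin}
For $n\ge2$ and $i\ge1$,
\[
R_n(r)\le C\sum_{1\le i\le n/2}\binom ni^{s}P_i(r)X_{n-i}(r),\qquad
P_i(r)\le C(i/r)^{4m_1s}\sum_{l=0}^{m_1}X_{i+l}(r).
\]
\end{lemma}

\begin{proof}
Expand $\mathcal R_\tau^n$ by the Leibniz rule. Apply \eqref{eq:tri} and \eqref{eq:sob}, with $g$ the factor that carries $i\le n/2$ derivatives. This gives the first bound with $\binom ni$ in place of $\binom ni^s$, but with both factors computed at the scale $\tau(n,r)$. By Lemma \ref{lem:scale}, returning them to their own scales costs
\[
\Big[\Big(\frac ni\Big)^i\Big(\frac n{n-i}\Big)^{n-i}\Big]^{\epsilon/p}\le\Big[\Big(\frac ni\Big)^ie^i\Big]^{\epsilon/p}\le\binom ni^{3\epsilon/p}\le\binom ni^{s-1}.
\]
Here we used $\binom ni\ge(n/i)^i\ge2^i$.

For the second bound use the Sobolev inequality on $\Omega_r$ for functions with values in $D$. At most $m_1$ further derivatives in $(t,x,v)$ appear in total. Each is a combination of the $A_j$ with coefficients of size at most $\tau(i,r)^{-2}\le C(i/r)^{4s}$. Changing the scale from $\tau(i,r)$ to $\tau(i+l,r)$ costs $(1+l/i)^{3(i+l)/p}\le C$.
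\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $M=5m_1+1$ and $\Phi_j(r)=(Kr^{-s})^j(j!)^s$. We show that, for suitable $A,K\ge1$,
\begin{equation}\label{eq:hyp}
X_n(r)\le A\,\Phi_{n-M}(r)\qquad\text{for all }n>M\text{ and }0<r\le1 .
\end{equation}
By \eqref{eq:finite} we can fix $A$, independently of $K$, so that this holds for $n\le4M+1$. Let $n>4M+1$, and assume \eqref{eq:hyp} for all smaller orders. The constants $C$ below do not depend on $K$.

For $M<i\le n/2$, Lemma \ref{lem:nonlin} gives
\begin{equation}\label{eq:P}
P_i\le CA(i/r)^{4m_1s}\Phi_{i-1-4m_1}\le CA\,\Phi_{i-1}.
\end{equation}
The final bound also holds for $1\le i\le M$, because these $P_i$ are bounded uniformly in $r$. Let $j\in\{n-1,n\}$ and $1\le i\le j/2$. Then $\binom ji\le4^M\binom{j-M}i$, and
\[
\binom{j-M}i^s\Phi_{i-1}\Phi_{j-M-i}=\frac{r^s}{Ki^s}\,\Phi_{j-M}.
\]
Since $s>1$, summation over $i$ yields $R_j\le CA^2K^{-1}\Phi_{j-M}$.

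Moreover, $(n/r)^s\Phi_{n-1-M}(r)\le CK^{-1}\Phi_{n-M}(r)$, and $\Phi_l(r')\le4^s\Phi_l(r)$ for $l\le n$. Let $Y=\sup_rX_n(r)/\Phi_{n-M}(r)$, which is finite by \eqref{eq:finite}. Proposition \ref{prop:energy} now gives
\[
Y\le\tfrac12Y+CA^2K^{-1}.
\]
For $K\ge2CA$ we get $Y\le A$, and the induction is complete.

Hence \eqref{eq:P} holds for all $i$. Take $r=1$ and $n=j+|\alpha|+|\beta|\ge1$, so that $\tau=\kappa n^{-1/p}$. Write $\partial_t=\tau^{-2}A_0$, $\partial_{x_i}=\tau^{-1}A_{d+i}$ and $\partial_{v_i}=A_i-\epsilon A_{d+i}$. Then \eqref{eq:P} and \eqref{eq:sob} give, on $\Omega_1\times\R^d$,
\[
|\partial_t^j\partial_x^\alpha\partial_v^\beta f|\le C^{n+1}K^n\,n^{(2j+|\alpha|)/p}\,n^{sn}\,e^{-\lambda_0\jb v^p}.
\]
The inequality $n^l\le e^nl!$ turns this into \eqref{eq:main}.
\end{proof}

\section{Optimality of the exponents}\label{sec:lower}

In this section $1\le p\le2$, $\underline s>1$ and $\Omega=(0,1)\times\{|x|<1\}$. Let $\mu=e^{-|v|^2}$ and $\cL=L_\mu$. We obtain solutions $f=\rho\mu+h$ in $\Omega$, with a constant $\rho\in[1,2]$, by solving
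\begin{equation}\label{eq:src}
\T h=\rho\cL h+Q(h,h)+S\quad\text{on }[0,1]\times\R^{2d},\qquad h|_{t=0}=0,
\end{equation}
with a source $S$ that vanishes for $|x|\le1$. Let $\mathcal D=C_c^\infty((0,1]\times\R^{2d};\mathbb C)$. Let $\mathcal S^n$ be its completion under the norm $\sum_{|\alpha|\le n}\|e^{\jb v^p}\partial_{x,v}^\alpha S\|_{L^2}$. The following is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:solve}
There are $n_0$ and $\varepsilon_0>0$ such that \eqref{eq:src} has a solution $h_\rho[S]$ for $\rho\in[1,2]$ and $\|S\|_{\mathcal S^{n_0}}<\varepsilon_0$, with these properties.
\begin{enumerate}[label=(\roman*)]
\item The map $(\rho,S)\mapsto h_\rho[S]\in L^\infty$ is continuous, and holomorphic in $S$. It satisfies $\|h_\rho[S]\|_{L^\infty}\le C\|S\|_{\mathcal S^{n_0}}$.
\item Its derivative $\cG_\rho$ at $S=0$ maps each $S\in\mathcal D$ to a smooth solution of $\T h=\rho\cL h+S$, $h|_{t=0}=0$. This solution satisfies $\sup_ve^{3|v|^2/4}|\partial_{x,v}^\alpha h|\in L_t^\infty L_x^2$ for all $\alpha$.
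\item If $S\ge0$ lies in every $\mathcal S^n$ and vanishes for $|x|\le1$, then $\rho\mu+h_\rho[S]$ is a regular solution of tail order $p$ in $\Omega$.
\end{enumerate}
\end{proposition}

We also use the two-constants theorem \cite{Ran}. Let $u$ be holomorphic in a disc or half plane $\Pi$, with $|u|\le1$. Let $J\subset\Pi$ be a compact segment, and let $\omega_J$ be its harmonic measure in $\Pi\setminus J$. Then
\begin{equation}\label{eq:two}
|u(\zeta)|\le\big(\max_J|u|\big)^{\omega_J(\zeta)} .
\end{equation}

\subsection{Fast oscillating beams}
Fix $s_0\in(1,\underline s)$. Choose nonnegative functions $\varphi\in C_c^\infty(\{|y|<1\})$ and $\psi\in C_c^\infty((0,1))$ of Gevrey exponent $s_0$, with $\int\varphi^2=\int\psi=1$. Given $(t_0,x_0)\in\Omega$ and $V\ge10/t_0$, put
\[
N=V^p,\qquad\eta=N^{\underline s},\qquad\text{so that}\quad V\le N\le\eta\quad\text{and}\quad V^\gamma\eta^{2\nu}=VN .
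\]
With $y=x-x_0-(t-t_0)v$, define
\[
\Psi=V\eta\,y_1+\eta\,v_1,\qquad G=V^{d/2}\varphi(Vy)\,\varphi(v-Ve_1)\,e^{i\Psi},\qquad g=\sqrt\mu\,G .
\]
Then $\T g=0$, and $g(t)$ has norm one in $\cH=L^2(\mu^{-1}\mathrm dx\,\mathrm dv)$. The beam is emitted by the source $S$ and detected by the functional $\cO$, where
\begin{equation}\label{eq:SO}
S=V\psi\big(V(t_0-t)-4\big)\,g,\qquad\cO(h)=\int V^2\psi\big(V^2(t_0-t)\big)\,\langle h(t),g(t)\rangle_\cH\dd t .
\end{equation}
The source lies in $\mathcal D$ and vanishes for $|x|\le2$. The functional involves only points $(t,x)$ within distance $3/V$ of $(t_0,x_0)$.

The frequency of the beam is parallel to its velocity. This keeps the dissipation small.

\begin{lemma}\label{lem:beam}
For $0\le t_0-t\le5/V$ one has $\langle-\cL g,g\rangle_\cH\le CVN$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:coll}, and omit the measure $\mathrm d\sigma\,\mathrm da\,\mathrm dv\,\mathrm dx$. With $\phi=g/\mu$, the usual collision symmetries give
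\begin{equation}\label{eq:dir}
\langle-\cL g,g\rangle_\cH=\frac14\int|z|^\gamma b\,\mu\mu_*\,|\phi'+\phi_*'-\phi-\phi_*|^2 .
\end{equation}
This is at most
\[
\int|z|^\gamma b\,\big|\sqrt{\mu_*'}\,G'-\sqrt{\mu_*}\,G\big|^2\le2\int|z|^\gamma b\,\mu_*|G'-G|^2+2\int|z|^\gamma b\,|G|^2\big(\sqrt{\mu_*'}-\sqrt{\mu_*}\big)^2 .
\]
In the last term, $(\sqrt{\mu_*'}-\sqrt{\mu_*})^2\le C(\sqrt{\mu_*'}+\sqrt{\mu_*})\min\{1,\theta^2|z|^2\}$ and $v_*'=v-z^+$. By \eqref{eq:ang} and \eqref{eq:cv}, this term is at most $CV^{\gamma+2\nu}\le CVN$.

In the other term, $|G'-G|\le CV^{d/2}\min\{1,|z^-|+\eta|z_1^-|\}$, and we may assume that $v$ or $v'$ is within distance one of $Ve_1$. Then $|z|\le CV\jb a$, and $z$ or $z^+$ equals $Ve_1+O(\jb a)$. Since $z^-\cdot z=|z^-|^2$ and $z^-\cdot z^+=0$, in both cases
\[
V|z_1^-|\le|z^-|^2+C\jb a|z^-| .
\]
With $|z^-|\le\theta|z|$ and $V\le\eta$ this gives $|G'-G|\le CV^{d/2}\jb a^2\min\{1,\theta\eta\}$. The relevant $x$ lie in a ball of radius $6/V$. By \eqref{eq:ang} and \eqref{eq:cv}, the term is at most $CV^\gamma\eta^{2\nu}=CVN$.
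\end{proof}

A function with better regularity than predicted is almost invisible to the detector.

\begin{lemma}\label{lem:detect}
One always has $|\cO(h)|\le e^{V^2/2+CV}\|h\|_{L^\infty}$. Suppose that $h$ satisfies \eqref{eq:better} with $1\le s'<\underline s+i/p$, and that $B$ contains the ball of radius $3/V$ about $(t_0,x_0)$. Then
\[
|\cO(h)|\le\exp\big(V^2/2-N^{1+\delta}\big)\qquad\text{for }V\ge V_0,
\]
where $\delta>0$ and $V_0$ depend on $s'$ and $A$, but not on $h$ or $(t_0,x_0)$.
\end{lemma}

\begin{proof}
Write $\cO(h)=e^{V^2/2}\int h\,\Upsilon e^{-i\Psi}\dd t\dd x\dd v$. The amplitude $\Upsilon$ is the product of the cutoffs, a power of $V$, and $e^{(|v|^2-V^2)/2}$. Its support has bounded volume. Cauchy's estimate for the last factor gives
\[
|\partial_{(i)}^n\Upsilon|\le e^{CV}(CV^i)^n(n!)^{s_0}.
\]
The case $n=0$ is the first claim. The phase is affine in each of $v_1$, $x_1$ and $t$ separately. On the support of $\Upsilon$ it satisfies $|\partial_{(i)}\Psi|\ge\frac12V^i\eta=\frac12N^{\underline s+i/p}$. After $n$ integrations by parts,
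\[
|\cO(h)|\le Ae^{V^2/2+CV}\Big(\frac{2An^{s'}}{N^{\underline s+i/p}}+\frac{Cn^{s_0}}{N^{\underline s}}\Big)^n .
\]
Take $n=\lceil N^{1+\delta}\rceil$, with $\delta$ so small that the bracket tends to zero as $V\to\infty$.
\end{proof}

\subsection{A lower bound from complex densities}
The next lemma shows that the beam reaches the detector with amplitude at least $e^{-CN}$.

\begin{lemma}\label{lem:complex}
For every compact interval $J\subset[1,2]$ of positive length there is $C_J$ such that the source and detector in \eqref{eq:SO} satisfy
\[
\max_{\rho\in J}|\cO(\cG_\rho S)|\ge e^{-C_JN}.
\]
\end{lemma}

\begin{proof}
Let $\cL_n$ be $\cL$ with the kernel restricted to $\theta\ge1/n$ and $1/n\le|z|\le n$. By \eqref{eq:dir}, it is bounded, self-adjoint and nonpositive on $\cH$, and Lemma \ref{lem:beam} holds for it uniformly in $n$. The operator $v\cdot\nabla_x$ is skew-adjoint. Hence the solution of
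\[
\T h_{n,\rho}=\rho\cL_nh_{n,\rho}+S,\qquad h_{n,\rho}|_{t=0}=0,
\]
is an entire function of $\rho$, and $\|h_{n,\rho}(t)\|_\cH\le\int\|S\|_\cH\dd t=1$ for $\operatorname{Re}\rho\ge0$. So $u_n(\rho)=\cO(h_{n,\rho})$ is holomorphic and bounded by one in the right half plane.

For $\rho=0$ the solution is $\zeta(t)g$, where $\zeta$ increases from $0$ to $1$ during the emission. Thus $u_n(0)=1$. For real $\rho>0$, the difference $\Delta=h_{n,\rho}-\zeta g$ satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\Delta\|_\cH^2=\rho\langle\cL_n\Delta,\Delta\rangle_\cH+\rho\zeta\operatorname{Re}\langle\cL_ng,\Delta\rangle_\cH\le\frac{\rho\zeta^2}4\langle-\cL_ng,g\rangle_\cH .
\]
The flight lasts at most $5/V$, so $\|\Delta(t)\|_\cH^2\le C\rho N$ for $t\le t_0$. Therefore $|u_n(\rho_0)|\ge\frac12$ at $\rho_0=c/N$, for a small constant $c$.

The harmonic measure $\omega_J$ is positive in the half plane and vanishes on the imaginary axis. By Hopf's lemma, $\omega_J(\rho_0)\ge c_J\rho_0$. Now \eqref{eq:two} gives $\max_J|u_n|\ge e^{-C_JN}$, uniformly in $n$.

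It remains to remove the truncation. Let $\rho\in J$ and $h=\cG_\rho S$. By Duhamel's formula,
\[
\|h_{n,\rho}(t)-h(t)\|_\cH\le2\int_0^1\|(\cL-\cL_n)h\|_\cH\dd t .
\]
By Proposition \ref{prop:solve}(ii) and Taylor's formula in $\sigma$, the mean over $\omega$ of the integrand of $\cL h$ is bounded by
\[
C(t,x)\,\theta^2|z|^\gamma\jb z^2e^{-3(|v|^2+|a|^2)/4},\qquad C(t,x)\in L_t^\infty L_x^2 .
\]
Dominated convergence gives $u_n(\rho)\to\cO(\cG_\rho S)$. The convergence is uniform on $J$, because the $u_n$ are holomorphic and uniformly bounded.
\end{proof}

\subsection{From the linearised to the nonlinear equation}
We superpose infinitely many beams. Baire's theorem and a second use of \eqref{eq:two} show that their interaction cannot hide the signals.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $(t_j,x_j)_{j\ge1}$ be dense in $\Omega$, and let $V_j=10j/t_j$. Let $N_j$, $S_j$ and $\cO_j$ be the corresponding objects. The source $S_j$ is a fixed linear combination of the three smooth nonnegative functions
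\[
S_{j,1}=|S_j|,\qquad S_{j,2}=|S_j|+\operatorname{Re}S_j,\qquad S_{j,3}=|S_j|+\operatorname{Im}S_j .
\]
Put $\Sigma_{j,l}=e^{V_j^2/2-5N_j}S_{j,l}$. On its support, $\sqrt\mu\le e^{-V_j^2/2+V_j}$ and $\jb v^p\le2N_j$. Each derivative costs a fixed power of $V_j$. Hence $\|\Sigma_{j,l}\|_{\mathcal S^n}\le C_ne^{-N_j}$, and
\[
\Sigma(c)=\sum_{j,l}c_{j,l}\Sigma_{j,l}
\]
defines a bounded linear map from $\ell^\infty$ to every $\mathcal S^n$.

Take any $\varepsilon>0$ so small that $\|\Sigma(c)\|_{\mathcal S^{n_0}}<\varepsilon_0$ for $\|c\|_{\ell^\infty}\le2\varepsilon$. Consider the complete metric space
\[
\mathcal P=[1,2]\times\{c\in\ell^\infty:0\le c_{j,l}\le\varepsilon\}.
\]
For each $(\rho,c)\in\mathcal P$, the function $f=\rho\mu+h_\rho[\Sigma(c)]$ is a regular solution in $\Omega$, within $C\varepsilon$ of a Maxwellian.

It is enough to exclude \eqref{eq:better} for rational $s'\ge1$, integer $A$ and rational balls $B$. Since $\mu$ is uniformly analytic, we may replace $f$ there by $h_\rho[\Sigma(c)]$. For each of these countably many choices, the set of $(\rho,c)$ for which the bound holds is closed, because the bound survives uniform limits. By Baire's theorem it suffices to show that each of these sets has empty interior.

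Suppose that one of them has an interior point. Then it contains $J\times\mathcal U$, where $J$ is a compact interval of positive length and $\mathcal U$ is a ball of real $\ell^\infty$. Let $\mathcal U'$ be the concentric ball of half the radius. There is $\zeta_0\in(\frac12,1)$ such that $\zeta c\in\mathcal U$ for all $c\in\mathcal U'$ and $\zeta\in[\zeta_0,1]$.

For infinitely many $j$, Lemma \ref{lem:detect} applies to $\cO_j$. Take such a $j$, and let $\rho\in J$ and $c\in\mathcal U'$. The function
\[
u(\zeta)=e^{-V_j^2/2}\,\cO_j\big(h_\rho[\zeta\Sigma(c)]\big)
\]
is holomorphic and bounded by $Ce^{CV_j}$ for $|\zeta|<2$. On $[\zeta_0,1]$ it is bounded by $\exp(-N_j^{1+\delta})$. By \eqref{eq:two} on the circle $|\zeta|=\frac14$ and Cauchy's estimate,
\[
e^{-V_j^2/2}\,\big|\cO_j\big(\cG_\rho\Sigma(c)\big)\big|=|u'(0)|\le C\exp\big(CV_j-c_1N_j^{1+\delta}\big),
\]
with $C,c_1>0$ independent of $j$, $\rho$ and $c$. The expression inside the modulus is linear in $c$. Subtracting its values at two points of $\mathcal U'$ that differ by a fixed amount in the coordinate $(j,l)$ only, we isolate $\Sigma_{j,l}$. This gives
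\[
\max_{\rho\in J}|\cO_j(\cG_\rho S_j)|\le C\exp\big(CN_j-c_1N_j^{1+\delta}\big).
\]
For large $j$ this contradicts Lemma \ref{lem:complex}.
\end{proof}

\appendix
\section{The Boltzmann equation with a small source}\label{app}

We prove Proposition \ref{prop:solve}. Let $F=\rho\mu$, and use the weight $w$ with $\lambda=\lambda_1-\delta t$. Here $\lambda_1\in[\frac12,1)$, and $\delta\le\frac1{10}$ is small enough for \eqref{eq:coer}. Let $Z^I$ denote products of the fields $\partial_{x_i}$ and $\partial_{v_i}+t\partial_{x_i}$. These commute with each other and with $\T$, and they obey the Leibniz rule for $Q$. Let $\cX^n$ and $\cY^n$ be the completions of $\mathcal D$ under
\[
\|h\|_{\cX^n}=\sum_{|I|\le n}\big(\|wZ^Ih\|_{L_t^\infty L_{x,v}^2}+\|wZ^Ih\|_{L_{t,x}^2D}\big),\qquad
\|S\|_{\cY^n}=\sum_{|I|\le n}\|wZ^IS\|_{L_{t,x}^2D'} .
\]
Bounds for complex functions follow by taking real and imaginary parts.

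\emph{Step 1: weak solutions of the linear equation.} For $H=wh$, the equation $(\T-L_F)h=S$ reads
\[
\T H+\mathcal AH=wS,\qquad\mathcal A=\delta\jb v^p-wL_Fw^{-1}.
\]
By Proposition \ref{prop:Q}, $\mathcal A:D\to D'$ is bounded, and $\mathcal A+C$ is coercive for large $C$. We use the following theorem of Lions \cite{Lio}. Let a bilinear form be given on the product of a Hilbert space and a subspace. If it is continuous in the first variable and coercive on the subspace, then it represents every bounded functional on the subspace. Apply this to the equation for $e^{-Ct}H$, with the space $L_{t,x}^2D$ and the subspace $C_c^\infty([0,1)\times\R^{2d})$. It gives a weak solution $H\in L_{t,x}^2D$ with zero initial value.

Any such solution has $\T H\in L_{t,x}^2D'$. Mollification in $x$ and smooth cutoffs in $v$ commute with $\T$. By Lemma \ref{lem:partner}(iv) they converge strongly to the identity on both spaces. After these operations $\partial_tH\in L_{t,x}^2D'$, so the usual energy identity holds, and it passes to the limit. Gronwall's inequality gives uniqueness and $\|h\|_{\cX^0}\le C\|S\|_{\cY^0}$.

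\emph{Step 2: smoothness.} We use the parameter trick of Angenent \cite{Ang}. Let $S\in\mathcal D$. Condition \eqref{eq:gp} remains true for $p=2$, so we may solve with $p=2$ and $\lambda_1=0.95$. For small $(y,u)\in\R^{2d}$ put $h^{y,u}(t,x,v)=h(t,x+y+tu,v+u)$. By Lemma \ref{lem:partner}(iv), this function lies in the energy class for $\lambda_1=0.9$. By Galilean invariance,
\[
(\T-L_F)h^{y,u}=S^{y,u}+L_{F(\cdot+u)-F}\,h^{y,u}.
\]
By \eqref{eq:tri}, the last operator is small from $\cX^0$ to $\cY^0$ and depends smoothly on $u$. Uniqueness and a Neumann series show that $(y,u)\mapsto h^{y,u}\in\cX^0$ is smooth. Hence $e^{0.8|v|^2}Z^Ih\in L_t^\infty L_{x,v}^2$ for all $I$. With Sobolev's inequality, $\cG_\rho S:=h$ has the regularity stated in (ii).

Return to the given $p$, with $\lambda_1=\frac34$. Apply Step 1 to $Z^Ih$, and bound the terms in which $F$ is differentiated by \eqref{eq:tri}. Induction on $|I|$ shows that $\cG_\rho$ extends to a bounded operator $\cY^n\to\cX^n$ for every $n$. It is continuous in $\rho$, because $\cG_\rho-\cG_{\rho'}=(\rho-\rho')\cG_\rho\cL\cG_{\rho'}$.

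\emph{Step 3: the nonlinear equation.} Let $n_0=4d+2$. For $n\ge n_0$ one has
\[
\|Q(g,u)\|_{\cY^n}\le C_n\|g\|_{\cX^n}\|u\|_{\cX^n}.
\]
Indeed, in each Leibniz term apply \eqref{eq:tri} with $G$ the factor that carries at most $n/2$ derivatives. By \eqref{eq:sob} and Sobolev's inequality in $x$, we have $\|G\|_\Lip\in L_{t,x}^\infty$ and $\|G\|_D\in L_t^2L_x^\infty$.

Also $\mathcal S^n\subset\cY^n$ and $\cX^{n_0}\subset L^\infty$. For small $\varepsilon_0$, the iterates
\[
h_0=0,\qquad h_{l+1}=\cG_\rho\big(S+Q(h_l,h_l)\big)
\]
therefore converge in $\cX^{n_0}$, uniformly in $\rho$ and $S$. They are polynomials in $S$. This proves (i), and identifies the derivative in (ii).

Let $S$ lie in every $\mathcal S^n$. Apply the linear estimate in $\cX^{n_0}$ to $Z^Ih_{l+1}$. The only terms of top order on the right are $Q(h_l,Z^Ih_l)$ and $Q(Z^Ih_l,h_l)$. Induction on $|I|$ gives
\[
\|Z^Ih_{l+1}\|_{\cX^{n_0}}\le\tfrac12\|Z^Ih_l\|_{\cX^{n_0}}+C_I .
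\]
So all derivatives of the limit $h$ in $(x,v)$ are $O(e^{-0.6\jb v^p})$. By the equation, all derivatives involving $t$ are bounded on $\Omega\times\R^d$.

\emph{Step 4: positivity.} Let $S\ge0$ in addition, and write $f=F+h=f_+-f_-$. Then $0\le f_-\le|h|$. For small $\varepsilon_0$, $f$ is bounded below by a positive constant on $\{|v|\le1\}$. Take $\lambda_1=\frac12$ and $H=wf_-$. Since $f_+f_-=0$, the definition of $\cQ$ gives $\cQ(f_+,f_+,H)\ge0$. Hence, by \eqref{eq:coer},
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|H\|_{L^2_{x,v}}^2+\delta\|\jb v^{p/2}H\|_{L^2_{x,v}}^2&\le\int\big(\cQ(f_+,f_-,H)+\cQ(f_-,f,H)\big)\dd x\\
&\le\delta\|\jb v^{p/2}H\|_{L^2_{x,v}}^2+C\|H\|_{L^2_{x,v}}^2 .
\end{align*}
As $H$ vanishes at $t=0$, we conclude that $f\ge0$. This proves (iii). \qed

\end{document}
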